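# Exact Spectral Gap and Cutoff for Unitary Design Formation in $U(1)$-Symmetric Random Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yada recently showed that the $k$-th moment spectral gap of a $U(1)$-symmetric random circuit on $N$ qubits is within constant factors of a two-particle encounter rate $\lambda$, for $2\le k\le O(\sqrt{\log N})$. This determines the number of gates needed for an additive- or relative-error design only up to a factor $kN$. We remove both uncertainties for all-to-all interactions, expanders, and lattices of dimension at least three. For large $N$ and $2\le k\le N^{1/100}$, the gap is exactly $\lambda$. The relative error after $t$ gates, on the full Hilbert space, is $\Theta(k^{3/2}(1-\lambda)^t)$ once this quantity is small. Designs therefore form after $\Theta(N^2\log(k/\varepsilon))$ gates, with a cutoff at $\frac32\lambda^{-1}\log k$. For fixed $k$, we also obtain the optimal depth $\Theta(N)$ for brickwork circuits in three or more dimensions, and the design time in one and two dimensions up to a factor $\log^2N$.

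## I. Introduction

### A. Background

Two quantities describe how the moments of a random circuit approach their Haar values. The spectral gap gives the asymptotic rate. The design time is the number of gates after which experiments on $k$ copies can no longer distinguish the circuit from a Haar-random unitary. The general conversion from the first to the second loses a factor $kN$ [1]. Without symmetry, both are now well understood [2–5]. In particular, Li [5] obtained optimal relative-error design times by exploiting the fact that slow modes need not carry large dimension factors.

Less is known under a conservation law. Circuits of two-qubit $U(1)$-symmetric gates converge to a symmetric $k$-design precisely when $k<2(N-1)$ [6]. Hearth et al. [7] conjectured that charge transport sets the rate. Yada [8] found a slower mode, in which two random walkers must meet, and proved that its rate $\lambda$ gives the order of the gap for $2\le k\le O(\sqrt{\log N})$. Even for all-to-all 2-designs, this places the design time only between $\Omega(N^2)$ and $O(N^3)$ gates.

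Schuster et al. [9] obtain nearly diffusive design times in one dimension. Their result uses gates of growing size and excludes the dilute and dense sectors, where the encounter mode lives.

### B. Summary of the main results

We call a graph *high-dimensional* if it is complete, a regular bounded-degree expander, or a lattice of fixed dimension $d\ge3$. Table I compares our results with Ref. [8].

| Quantity | Ref. [8] | This work |
|---|---|---|
| Moment order | $k\le O(\sqrt{\log N})$ | $k\le N^{1/100}$ |
| Gap, high-dimensional | $\Theta(\lambda)$ | exactly $\lambda$ |
| Gates, high-dimensional | $O(kN^3)$ | $\lambda^{-1}[\frac32\log k+O(1)]$ |
| Brickwork depth, $d\ge3$ | $O(N^2)$ | $\Theta(N)$ |
| Gates, $d=2$ | $O(N^3\log N)$ | $O(N^2\log^3N)$ |
| Gates, $d=1$ | $O(N^4)$ | $O(N^3\log^2N)$ |

*Table I. Gate counts and depths are for a fixed relative error. In the last three rows, $k\ge2$ is also fixed. On high-dimensional graphs, $\lambda=\Theta(N^{-2})$.*

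The proof has three ingredients. First, we classify the modes that decay at rates up to a small power of $N$ times $\lambda$. Second, a Nash inequality shows that all other modes become harmless after $o(1/\lambda)$ gates. Third, we bound the overlap of a positive operator with the slow modes, independently of $N$.

Section II fixes notation and Sec. III determines the gap. Sections IV and V give matching bounds on the design time, and Sec. VI treats other architectures. The three ingredients are proved in the Supplemental Material.

## II. Preliminary

### A. Circuits and moment operators

The graph $G=(V,E)$ has $N$ vertices and is either high-dimensional or a lattice with $d\le2$. Lattices are boxes or tori of bounded aspect ratio. Each step applies a Haar-random charge-conserving gate to a uniformly random edge.

Unless stated otherwise, $N$ is sufficiently large and $2\le k\le N^{0.01}$. Constants $c,C>0$ depend only on the family of graphs and may change between occurrences.

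Let $\mathcal H=\bigoplus_n\mathcal H_n$ be the charge decomposition and let $\mathcal K=\mathcal H^{\otimes k}$. The moment space consists of the operators on $\mathcal K$, with Hilbert–Schmidt norm $\|\cdot\|$. Let $P_B$ be the Haar twirl over charge-conserving unitaries on $B\subseteq V$, and let $P_{\rm mix}$ be the twirl over site permutations. These are orthogonal projectors. Put

$$P=P_V,\qquad M=\frac1{|E|}\sum_{e\in E}P_e,\qquad H=1-M,\qquad \mathcal E(v)=\frac{\langle v,Hv\rangle}{\|v\|^2}.$$

The gap $\Delta^{(k)}$ is the least eigenvalue of $H$ on $\ker P$. We write $H_{\rm all}$ for $H$ on the complete graph.

In the *interchange process*, the contents of a uniformly random edge are swapped with probability $1/2$ at each step. The *encounter process* follows two particles and is killed when the selected edge joins them. Its largest eigenvalue is $1-\lambda$. We use three results of Ref. [8].

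* **(Y1)** For $k=2$ and any connected graph, $M$ acts as the encounter process on the operators $|i\rangle\langle i,j|\otimes|j\rangle\langle\varnothing|$, $i\neq j$, where labels list occupied sites. Hence $\Delta^{(k)}\le\lambda$ for $k\ge2$.
* **(Y2)** On lattices and complete graphs, $\Delta^{(2)}\ge c\lambda$.
* **(Y3)** The rate $\lambda$ is $\Theta(N^{-3})$ for $d=1$, $\Theta(N^{-2}/\log N)$ for $d=2$, and $\Theta(N^{-2})$ on high-dimensional graphs. On the complete graph, $\lambda=\binom N2^{-1}$.

### B. Relative-error designs

Write $\Phi\preccurlyeq\Psi$ when $\Psi-\Phi$ is completely positive. The relative error of a twirl $\Phi$ over charge-conserving unitaries is the least $\varepsilon$ with

$$(1-\varepsilon)P\preccurlyeq\Phi\preccurlyeq(1+\varepsilon)P.$$

We denote the relative error of $M^t$ by $\varepsilon_k(t)$.

A *test operator* is an operator $y\ge0$ on $\mathcal K\otimes R$ with $\|Py\|=1$, where $R$ is an idle finite-dimensional reference system. Twirls preserve this class. The following reduction is a variant of those in Refs. [5,10].

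**Lemma 1.** *The relative error of $\Phi$ is the supremum of $|\langle y,(\Phi-P)y'\rangle|$ over test operators. In particular,*

$$\varepsilon_k(t)=\sup_y\,\langle y,(M^t-P)y\rangle. \tag{1}$$

*Proof.* Relative error $\varepsilon$ gives $|\langle y,(\Phi-P)y'\rangle|\le\varepsilon\langle y,Py'\rangle\le\varepsilon$.

Conversely, by Choi's theorem it suffices to compare the two averages of $|\operatorname{tr}XU^{\otimes k}|^2$, for $X$ in the algebra spanned by the $U^{\otimes k}$. Write $X=W|X|$ with $W$ unitary in this algebra. Let $y,y'$ be the rank-one positive operators formed from the vectorizations of $|X|^{1/2}$ and $W|X|^{1/2}$. The two averages are $\langle y,\Phi y'\rangle$ and $\langle y,Py'\rangle$. Since $P$ projects onto the commutant, $Py=Py'$, so the second average is $\|Py\|\|Py'\|$. This proves the first claim. Equation (1) follows by Cauchy–Schwarz from $M^t-P\ge0$. ∎

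### C. Levels of the moment space

A basis vector of the moment space, or *configuration*, assigns a string $x^a\in\{0,1\}^N$ to each of $2k$ *legs*. We put $s_a=1$ for kets and $s_a=-1$ for bras. A *sector* fixes all charges $n_a=|x^a|$.

The *excitations* of a leg are its particles if $n_a\le N/2$, and its holes otherwise. Their number is $\nu_a$, and the leg is *active* if $\nu_a>0$.

A *pairing* $\alpha$ in a sector is a set of disjoint ket–bra pairs of active legs of equal charge. Let $\Xi_\alpha$ contract each pair with the normalized maximally entangled vector. It maps into a moment space of order $k-|\alpha|$ and commutes with the group action. A vector is *traceless* if every nonempty contraction annihilates it. The projector onto such vectors is $\Pi_{\rm tl}$. Define

$$J(\alpha)=\sum_{a\text{ active, unpaired}}\Big(\frac{\nu_a}2-\frac13\Big),\qquad \Sigma_j=\sum_{J(\alpha)=j}\Xi_\alpha^\dagger\Pi_{\rm tl}\Xi_\alpha ,$$

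where the second sum includes all sectors. We call the range of $\Sigma_j$ the *level* $j\in\frac16\mathbb Z_{\ge0}$. Its projector $\Pi_j$ commutes with every twirl.

The next lemma is the usual approximate orthogonality of contractions; compare Ref. [11].

**Lemma 2.** *The levels form an orthogonal decomposition of the moment space, and $\frac12\Pi_j\le\Sigma_j\le2\Pi_j$.*

*Proof.* The levels span the space by induction on the number of legs.

For $\alpha\ne\beta$, split $\alpha\triangle\beta$ into alternating paths and cycles. An odd path contracts two legs of a traceless vector, so that $\Pi_{\rm tl}\Xi_\beta\Xi_\alpha^\dagger\Pi_{\rm tl}=0$. If there is no odd path, then $J(\alpha)=J(\beta)$. This proves orthogonality.

A path with $2i$ edges contributes a factor $D^{-i}$, where $D\ge N$ is the dimension of its legs. A cycle with $2i\ge4$ edges contributes $D^{1-i}$. The overlap therefore has norm at most $N^{-|\alpha\setminus\beta|/2}$. At most $k^{3i}$ pairings arise from $\alpha$ by replacing $i$ pairs. The block Gram matrix is thus within $\sum_{i\ge1}(k^3/\sqrt N)^i\le\frac12$ of the identity. ∎

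## III. Exact value of the spectral gap

In Secs. III–V, $G$ is high-dimensional unless stated otherwise.

**Theorem 1 (Exact gap).** *We have $\Delta^{(k)}=\lambda$. In particular, the all-to-all gap is $2/[N(N-1)]$.*

Set

$$K=\lceil N^{0.08}\rceil,\qquad\delta=N^{-0.04},$$

and let $L$ be the spectral projector of $H$ onto $[0,K\lambda]$. For a configuration, define the $N\times N$ matrix

$$A=\sum_as_a\,x^a(x^a)^T.$$

A pair of sites $\{i,i'\}$ is *incompatible* if $(A_{ii},A_{ii'},A_{i'i'})\ne0$. This is exactly when random diagonal gates on the pair annihilate the configuration. Let $I$ count incompatible pairs, regarded as a diagonal operator.

A configuration is *regular* if the following conditions hold.

1. No site is an excitation of two kets or of two bras.
2. Kets and bras have the same set of particle excitations, and the same set of hole excitations.
3. Equally many kets and bras have charge above $N/2$.
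4. No active ket carries the same string as a bra.

Let $\Pi_{\rm reg}$ project onto site-permutation-invariant vectors supported on regular configurations. Condition 4 gives $\Pi_{\rm reg}\le\Pi_{\rm tl}$.

**Lemma 3.** *Let a regular configuration have $w$ excited sites and $\ell$ active legs. Then $j:=J(\varnothing)=w-\ell/3$, and*

$$I\ge j,\qquad \ell\le3j,\qquad w\le2j.$$

*Moreover, either $j=0$, or $(j,w,\ell)=(1,2,3)$, or $j\ge3/2$.*

*Proof.* Regard each excited site as an edge joining its ket and its bra. Since $\sum_a\nu_a=2w$, we have $j=w-\ell/3$. By conditions 1–3, $A$ is unchanged when each $x^a$ is replaced by the indicator of its excitations. Hence $I$ counts pairs of edges sharing exactly one endpoint.

By condition 4, each component of this multigraph has $\ell'\ge3$ vertices. Its $w'\geq 2$ edges are then connected under the relation of sharing exactly one endpoint. The component thus contributes at least $w'-1\ge w'-\ell'/3$ to $I$. Also $\ell'\le w'+1\le3w'/2$. Summing over components gives the inequalities. The last claim follows by separating $w\le2$ from $w\ge3$. ∎

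The next two statements hold at every moment order up to $k$. They are proved in Secs. S1 and S3.

**Lemma 4.** *On any connected graph, $H\ge\lambda\,1_{A\ne0}$. On a high-dimensional graph, also*

$$H\ge(1-\delta)\lambda\min\{I,2K\}.$$

**Proposition 1 (Structure of slow modes).** *If $v$ is a traceless unit vector in one sector and $\mathcal E(v)\le K\lambda$, then $\|v-\Pi_{\rm reg}v\|^2\le\delta$.*

*Proof of Theorem 1.* Let $v$ be an eigenvector of $H$ in one sector and in level $j$, with eigenvalue $\eta\le K\lambda$. By Lemma 2, some $u=\Pi_{\rm tl}\Xi_\alpha v$ with $J(\alpha)=j$ is nonzero. It has the same eigenvalue.

By Proposition 1, regular configurations carry at least a fraction $1-\delta$ of $\|u\|^2$. Lemmas 3 and 4 give $\eta\ge(1-2\delta)\lambda\min\{j,2K\}$, which forces $j<2K$. There are three cases.

* If $j=0$, all active legs are paired, and condition 3 balances the empty and full legs. Thus $v=Pv$.
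* If $j=1$, a regular configuration has $\sum_{i,i'}A_{ii'}=\pm2$. This sum equals $\sum_as_an_a^2$ and is constant on the sector of $u$. Hence $A\ne0$ throughout that sector, and $\eta\ge\lambda$.
* If $j\ge3/2$, then $\eta\ge(1-2\delta)j\lambda>\lambda$.

Together with (Y1), this proves the theorem. ∎

For later use, let $\mathcal J$ consist of $1$ and the levels in $[3/2,2K)$. We have shown

$$L=P+\sum_{j\in\mathcal J}L\Pi_j,\qquad H\ge(1-2\delta)j\lambda\ \text{ on }\operatorname{Ran}L\Pi_j. \tag{2}$$

## IV. Lower bound on the design time

The encounter mode can be embedded in the $k$-th moment space in many ways. A single test operator detects many of these embeddings at once.

**Theorem 2.** *For every $t\ge0$, $\varepsilon_k(t)\ge c\,k^{3/2}(1-\lambda)^t$.*

*Proof.* Let $W$ be the unit eigenoperator from (Y1) with eigenvalue $1-\lambda$ and nonnegative entries. It is traceless. By Eq. (S1), its entries sum to $(1-o(1))N$.

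Put $p=\lceil k/2\rceil+1$ and $q=k-p$. Take the sector whose kets have charges $1$ ($p$ times) and $2$ ($q$ times), and whose bras have charges $1$ ($p-2$ times), $2$ ($q+1$ times) and $0$ (once). The ket and bra dimensions $Z,Z'$ satisfy $Z\ge2Z'$.

There are $p!(q+1)!/2$ pairings that leave two kets of charge one and bras of charges two and zero. The corresponding $Y_\alpha=\Xi_\alpha^\dagger W$ are eigenoperators, so Lemma 2 gives

$$M^t-P\ge\tfrac12(1-\lambda)^t\sum_\alpha|Y_\alpha\rangle\langle Y_\alpha|.$$

Let $\phi,\phi'\in\mathcal K$ be the normalized uniform superpositions with these ket and bra charges. They lie in inequivalent irreducible representations, namely products of symmetric powers, of dimensions

$$D\ge\frac Z{p!\,q!},\qquad D'\ge\frac{Z'}{(p-2)!\,(q+1)!}.$$

For $\chi=D^{1/4}\phi+D'^{1/4}\phi'$ and $y=|\chi\rangle\langle\chi|$, Schur's lemma gives $\|Py\|^2=2$. The entries of $Y_\alpha$ sum to $(1-o(1))\sqrt Z$. Therefore

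$$|\langle Y_\alpha,y\rangle|^2=(1-o(1))\frac{\sqrt{DD'}}{Z'}\ge\big[p!\,q!\,(p-2)!\,(q+1)!\big]^{-1/2}.$$

Equation (1) now yields $\varepsilon_k(t)\ge\frac18\sqrt{p(p-1)(q+1)}\,(1-\lambda)^t$. ∎

## V. Upper bound on the design time

**Theorem 3.** *There is a constant $C$ such that $\varepsilon_k(t)\le Ck^{3/2}(1-\lambda)^t$ whenever the right-hand side is at most one.*

By Theorems 2 and 3, the number of gates needed for relative error $\varepsilon\le1$ is

$$t_\varepsilon=\frac{\frac32\log k+\log(1/\varepsilon)+O(1)}{-\log(1-\lambda)}. \tag{3}$$

When $k\to\infty$, this is a cutoff with window $O(N^2)$.

The diamond-norm error lies between $(1-\lambda)^t$ and $2\varepsilon_k(t)$, by (Y1) and Ref. [1]. Thus Eq. (3) also holds for additive error, with numerator $\log(1/\varepsilon)+O(\log k)$.

The proof uses two propositions, established in Secs. S4 and S5. The first is a Nash-type inequality [12]: a test operator of large norm relaxes quickly. Put $(\Lambda,\Lambda')=(N^{2/d},1)$ on lattices and $\Lambda=\Lambda'=\log^2N$ on the other graphs.

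**Proposition 2 (Nash inequality).** *Let $G$ be any graph of Sec. II A, and let $h=C_0k(k+\log N)$ with $C_0$ a sufficiently large constant. Every test operator has $r:=\log\|y\|^2\le kN\log4$. If $r\ge kh$, then*

$$\mathcal E(y)\ge c\min\Big\{\frac{\lambda r^2}{kh^2\Lambda'\log N},\ \frac r{khN\Lambda}\Big\}.$$

The second concerns the operators

$$\Gamma_j=\sum_{J(\alpha)=j}\Xi_\alpha^\dagger\Pi_{\rm reg}\Xi_\alpha\le2\Pi_j.$$

**Proposition 3 (Overlap with slow modes).** *For every test operator and $j\in\mathcal J$, $\langle y,\Gamma_jy\rangle\le(Ck^{3/2})^j$.*

*Proof of Theorem 3.* Since $0\le M\le1$, we have $\|My\|^2\le(1-\mathcal E(y))\|y\|^2$. By Proposition 2, while $r\ge N^{0.07}$, each step lowers $r$ by at least

$$\varphi(r)=\min\{r^2N^{-2.06},\,rN^{-1.7}\}. \tag{4}$$

Summing over dyadic ranges of $r$ shows that $r\le N^{0.07}$ after $O(N^{1.99})$ steps. After a further $\lceil N^{0.07}/(K\lambda)\rceil$ steps, the component outside $L$ has norm at most one. So there is $t_1=O(N^{1.99})$ such that, for every test operator $y$, the test operator $z=M^{t_1}y$ satisfies $\|(1-L)z\|\le1$.

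For $v\in\operatorname{Ran}L\Pi_j$, apply Proposition 1 to each $\Pi_{\rm tl}\Xi_\alpha v$. With Lemma 2, this gives

$$\langle v,\Gamma_jv\rangle\ge(1-\delta)\langle v,\Sigma_jv\rangle\ge\tfrac14\|v\|^2.$$

This operator inequality extends to include the reference system. Taking $v=L\Pi_jz$ and using Proposition 3, we find for any test operator $z$ that

$$\|L\Pi_jz\|\le2\|\Gamma_j^{1/2}L\Pi_jz\|\le(Ck^{3/2})^{j/2}+3\|(1-L)\Pi_jz\|. \tag{5}$$

For $z=M^{t_1}y$, it follows that $\|L\Pi_jz\|^2\le\kappa^j$ with $\kappa=Ck^{3/2}$.

The hypothesis ensures $t\ge2t_1$. Put $\theta=(1-\lambda)^{t-2t_1}\le2(1-\lambda)^t$. We use Theorem 1 on level one, and Eq. (2) with Bernoulli's inequality on the higher levels:

$$\langle y,(M^t-P)y\rangle=\langle z,(M^{t-2t_1}-P)z\rangle\le\theta+\kappa\theta+\sum_{j\in\mathcal J,\,j\ge3/2}\kappa^j\theta^{(1-2\delta)j}.$$

For large $N$ we have $\kappa\le(2\kappa)^{1-2\delta}$. If $2\kappa\theta\le1/2$, the last sum is therefore bounded by a geometric series of size $O(\kappa\theta)$. This condition holds when the constant in the theorem is large enough, and Eq. (1) completes the proof. ∎

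## VI. Fixed architectures and low dimensions

A *fixed architecture*, such as a brickwork circuit, repeats a unit of constant depth whose gates cover exactly the edges of $G$.

**Theorem 4.** *Let $0<\varepsilon\le1/2$.*

*(a) On an expander or a lattice with $d\ge3$, a fixed architecture reaches relative error $\varepsilon$ in depth $O(N(k+\log(1/\varepsilon)))$. Depth $\Omega(N)$ is necessary.*

*(b) For $d\le2$ and fixed $k$, the circuit of Sec. II A reaches relative error $\varepsilon$ after $O(\lambda^{-1}(\log^2N+\log(1/\varepsilon)))$ gates.*

*Proof.* (a) The detectability lemma [13] states that if each projector $Q_i$ commutes with all but $g$ others and $v'=\prod_i(1-Q_i)v$, then $\sum_i\|Q_iv'\|^2\le g^2(\|v\|^2-\|v'\|^2)$. For the twirl $\Psi$ of one unit, this gives

$$\|\Psi v\|^2\le\frac{\|v\|^2}{1+cN\mathcal E(\Psi v)}.$$

Hence each unit lowers $r$ by at least $c\min\{1,N\varphi(r')\}$, provided the new value $r'$ exceeds $N^{0.07}$. After $O(kN)$ units, the evolved test operator $z$ has $r\le N^{0.07}$.

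Each level evolves separately. If $\|\Pi_jz\|$ exceeds twice the first term on the right of Eq. (5), then $\|(1-L)\Pi_jz\|\ge\|\Pi_jz\|/8$, so $\mathcal E(\Pi_jz)\ge K\lambda/64$. After $O(N^{1.07}/K)=o(N)$ more units, we therefore have $\|\Pi_jz\|^2\le(Ck^{3/2})^j$ for all $j\in\mathcal J$. By Eq. (2), the rest of $z-Pz$ lies in $\ker L$, and its norm is then at most one.

Every further unit contracts level $j\in\mathcal J$ by $e^{-cj/N}$ and the rest by $e^{-c/N}$. So $\|\Psi^ty-Py\|^2\le\varepsilon$ for some $t=O(kN+N\log(k/\varepsilon))$. The same holds for $\Psi^\dagger$. By Lemma 1 and Cauchy–Schwarz, $\Psi^{2t}$ has relative error at most $\varepsilon$.

For necessity, let $u$ be the uniform unit vector in the subspace of (Y1), so that $Pu=0$. A union bound shows that the twirl $\Phi$ of $n$ gates has $\langle u,\Phi u\rangle\ge1-n/\binom N2$. Relative error $\varepsilon$ gives $\Phi=(1-\varepsilon)P+\varepsilon\Phi'$ with $\Phi'$ a unital channel. Hence $\|\Phi u\|\le\varepsilon$ and $n\ge(1-\varepsilon)\binom N2$.

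(b) Here $N\Lambda\le C/\lambda$ and $h=O(\log N)$. For $r\ge\log^2N$, Proposition 2 gives $\mathcal E(y)\ge c_k\lambda r/\log N$. So $r\le\log^2N$ after $t_1=O(\lambda^{-1}\log^2N)$ steps. Equation (1) then gives $\varepsilon_k(2t_1+t)\le\exp(\log^2N-t\Delta^{(k)})$. Finally, $\Delta^{(k)}\ge c\lambda/k$ by (Y2) and Lemma S3. ∎

## VII. Summary and outlook

On high-dimensional graphs, the encounter rate is the exact spectral gap. It also determines the relative-error design time up to an additive $O(N^2)$, without restriction on the charge. The prefactor $k^{3/2}$ can be read as one factor $\sqrt k$ for each of the three active legs of the encounter mode.

These results are asymptotic, and we have not optimized the exponent $1/100$. We do not know whether $\Delta^{(k)}=\lambda$ for all $2\le k<2(N-1)$, or in dimensions one and two. The sharp $k$-dependence of the additive error also remains open.

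---

# Supplemental Material

Sections S1 and S2 provide estimates on classical processes and on blocks of sites. Sections S3–S5 prove Propositions 1–3. None of these sections uses Theorems 1–4.

## S1. Interchange processes with killing

We begin with a standard path comparison [14].

**Lemma S1.** *We have $H_{\rm all}\le C\Lambda H$. The interchange process on $G$ has gap $\gamma\ge c/(N\Lambda)$, and $1-P_{\rm mix}\le H/\gamma$.*

*Proof.* A gate $g$ on the ends $i,i'$ of a path of length $l$ is a product of gates along the path, using each edge at most twice. A gate on $e$ moves $v$ by at most $2\|(1-P_e)v\|$. Since $\|(1-P_{ii'})v\|^2=\frac12\mathbb E_g\|gv-v\|^2$, we obtain

$$1-P_{ii'}\le8l\sum_{e\in\text{path}}(1-P_e).$$

On lattices, use coordinatewise paths, of length at most $l=CN^{1/d}$. On expanders, use loop-erased lazy random walks of length $l=C\log N$, conditioned on their endpoints. In both cases, the path of a uniformly random pair contains a given edge with probability $O(l/N)$. Averaging gives the first claim.

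The same argument applies to swaps alone, whose gap on the complete graph is $1/(N-1)$ [15]. The last claim follows from $P_e\le(1+\mathrm{SWAP}_e)/2$. ∎

On high-dimensional graphs, $\gamma\ge cN^{-5/3}$. Killing at encounters lowers the transition matrix in the positive semidefinite order. If the killed process has top eigenvalue $1-\eta$ with unit eigenvector $\psi$, and $\mathbf u$ is the uniform unit vector, it follows that

$$|\langle\mathbf u,\psi\rangle|^2\ge1-\eta/\gamma. \tag{S1}$$

*Proof of Lemma 4.* As in Ref. [8], bound $P_e$ above by the twirl over swaps and diagonal gates. On each site-permutation orbit of configurations, this gives the interchange process killed whenever an incompatible pair is selected. Label the contents of all sites, and retain the killing for only $j\le I$ marked pairs. This can only increase the top eigenvalue, which we write as $1-\eta$.

For $j=1$, the survival probabilities are those of the encounter process. So $\eta=\lambda$, which is the first claim.

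For $j\le2K$, run the unkilled process from the uniform distribution for $\tau=\lceil N^{11/6}\rceil$ steps. A given pair meets with probability at least $1-(1-\lambda)^\tau\ge\lambda\tau-(\lambda\tau)^2$.

Two distinct pairs both meet with probability at most $C(\tau/N^2)^2$. To see this, condition on all edges and swaps. Let $f(i)$ count the selected edges that touch the trajectory starting at site $i$. Each pair has a label outside the other pair, and we place these two labels last. If their partners start at $i$ and $i'$, both meetings occur with probability at most $f(i)f(i')/[(N-2)(N-3)]$. Each $f(i)$ is dominated by a binomial variable with parameters $\tau$ and $C/N$, so $\mathbb Ef(i)f(i')\le C(\tau/N)^2$.

By Eq. (S1), the survival probability is at least $(1-\eta)^\tau(1-\eta/\gamma)$. Bonferroni's inequality therefore gives

$$\eta(\tau+1/\gamma)\ge j\lambda\tau-Cj^2(\lambda\tau)^2.$$

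Both $\lambda\tau$ and $1/(\gamma\tau)$ are $O(N^{-1/6})$. Hence $\eta\ge j\lambda(1-CjN^{-1/6})\ge(1-\delta)j\lambda$. ∎

## S2. A rough gap for higher moments

**Lemma S2.** *Let $\rho\ge0$ act on two legs of fixed charges, with dimensions $D,D'$, and commute with the group action. If the legs can be paired, assume that $\rho$ annihilates their maximally entangled vector. Then each diagonal entry of $\rho$ is at most $2\operatorname{tr}\rho/(DD')$.*

*Proof.* By Schur's lemma, it suffices to check normalized projectors onto irreducible subspaces. For unequal charges, or $D=D'=1$, the whole space is irreducible. Otherwise, the symmetric, antisymmetric and adjoint subspaces give entries at most $2/[D(D+1)]$, $1/[D(D-1)]$ and $1/(D^2-1)$, respectively. ∎

**Lemma S3.** *On any connected $N$-vertex graph, $\Delta^{(k)}\ge\Delta^{(2)}/(32k)$ for $2\le k\le(N-1)/32$.*

*Proof.* Suppose that a unit eigenvector $v\in\ker P$, in one sector, has eigenvalue $\eta<\Delta^{(2)}/(32k)$. By contracting as long as the result is nonzero, we may assume that $v$ is traceless. If no active leg remains, then $Pv=0$ forces $A\ne0$. Lemma 4 then gives $\eta\ge\lambda\ge\Delta^{(2)}$, a contradiction.

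Otherwise, put $\xi^b=x^b-(n_b/N)\mathbf 1$. Its norm depends only on the sector. Choose $a$ with $\|\xi^a\|$ maximal, and for active $b\neq a$ define

$$O_b=\frac{\langle\xi^a,\xi^b\rangle^2}{\|\xi^a\|^2\|\xi^b\|^2}\le1.$$

Since $(\xi^a)^TA\xi^a=\sum_bs_b\langle\xi^a,\xi^b\rangle^2$, the equality $A=0$ implies $\sum_{b\ne a}O_b\ge1$. For independent uniform strings, $O_b$ has mean $1/(N-1)$.

Let $\rho$ be the reduced state of $v$ on legs $a,b$. The Araki–Yamagami inequality $\||X|-|Y|\|\le\sqrt2\|X-Y\|$ [16] gives

$$\|\sqrt\rho-g\sqrt\rho\,g^\dagger\|^2\le2\|v-gv\|^2$$

for each gate $g$. Now $\sqrt\rho$ transforms as a vector of the *second* moment space. Averaging over gates shows that its Haar average $S$ satisfies $\|\sqrt\rho-S\|^2\le2\eta/\Delta^{(2)}$. Lemma S2 applies to $S^2$, whose trace is at most one. Thus

$$\operatorname{tr}\rho O_b\le2\operatorname{tr}S^2O_b+2\|\sqrt\rho-S\|^2\le\frac4{N-1}+\frac{4\eta}{\Delta^{(2)}}\le\frac1{4k}.$$

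By Markov's inequality, $\|1_{A=0}v\|^2\le1/2$. Lemma 4 gives $\eta\ge\lambda/2$, again a contradiction. ∎

We now form a binary tree of blocks by repeatedly halving $V$. On lattices, halve the coordinates in cyclic order. On the other graphs, halve uniformly at random. Stop at the last depth at which all blocks have at least $C_1k$ sites, with $C_1$ a large constant. The set $\mathcal T_i$ of blocks at depth $i$ has $2^i$ members, each of size $\Theta(N/2^i)$. Leaves have size $\Theta(k)$.

**Lemma S4.** *At every depth,*

$$\mathbb E\sum_{B\in\mathcal T_i}(1-P_B)\le Ck\Lambda'2^{-i}H/\lambda.$$

*Proof.* For a box or complete graph on $B$, (Y2) and Lemma S3 give $1-P_B\le CkH_B/\lambda_B$. Here $H_B$ averages $1-P_e$ over its edges, and $\lambda_B$ is its encounter rate.

On lattices, (Y3) gives $1/(|B|\lambda_B)\le C2^{-i}/(N\lambda)$, and we sum over the disjoint boxes. On the other graphs, use the complete graph on $B$. Then $1/\lambda_B\le C4^{-i}/\lambda$ and $\mathbb EH_B=H_{\rm all}\le C\Lambda'H$. ∎

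## S3. Proof of Proposition 1

The vector $u=P_{\rm mix}v$ is traceless, and Lemma S1 gives $\|v-u\|^2\le CKN^{-1/3}$.

Apply Lemma S4 at the last depth whose blocks all have at least $4N^{5/6}$ sites. Some such block satisfies $\|(1-P_B)v\|^2\le Ck\Lambda'KN^{-1/3}$. Since $u$ is permutation invariant and $P_B$ decreases as $B$ grows,

$$\|(1-P_B)u\|^2\le\beta:=N^{-7/30}\qquad\text{whenever }|B|\le4N^{5/6}.$$

For such $B$ and any projector $Q$, it follows that

$$\|Qu\|^2\le2\|QP_Bu\|^2+2\beta. \tag{S2}$$

Partition $V$ into blocks $B_1,\dots,B_m$ of sizes between $N^{5/6}$ and $2N^{5/6}$. Call a set of configurations *negligible* if its squared weight in $u$ is $O(k^2m\beta)$. Since $m\le N^{1/6}$, this weight is $o(\delta)$. As $\Pi_{\rm reg}v$ is the restriction of $u$ to regular configurations, it suffices to show that the irregular configurations are negligible.

**Step 1: condition 4.** Fix an active ket $a$ and a bra $b$ of the same charge. Let $\Theta_B$ project onto agreement of their strings on $B$, and put $\Theta=\prod_i\Theta_{B_i}$. Let $\Theta^0_B\le\Theta_B$ project onto the span of their maximally entangled vectors on $B$, one for each block charge.

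For a block charge of dimension $D>1$, the projector $\Theta_B-\Theta_B^0$ has rank $D-1$ inside the adjoint representation of dimension $D^2-1$. Its group average thus has norm $1/(D+1)\le1/|B|$. For $D=1$ it vanishes. By Eq. (S2),

$$\Big\|\Big(\Theta-\prod_i\Theta^0_{B_i}\Big)u\Big\|^2\le\sum_i\|(\Theta_{B_i}-\Theta_{B_i}^0)u\|^2\le4m\beta.$$

Consequently, a block-preserving permutation applied only to legs $a,b$ moves $\Theta u$ by at most $4\sqrt{m\beta}$. The same holds for its conjugates, because $\Theta u$ is invariant under site permutations applied to all legs.

Every permutation is a product of two involutions, hence of four involutions with at most $\lceil N/4\rceil$ transpositions each. Each of these is conjugate to a block-preserving permutation. So every permutation applied to legs $a,b$ moves $\Theta u$ by at most $16\sqrt{m\beta}$.

The average of these permutations sends $\Theta u$ to $\Xi_{ab}^\dagger\Xi_{ab}u=0$. Hence $\|\Theta u\|^2\le256m\beta$. Summing over $a,b$ shows that violations of condition 4 are negligible.

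**Step 2: every leg has few excitations.** The vector $P_Bu$ is invariant under diagonal unitaries on $B$. On its support, the ket strings restricted to $B$ are therefore a rearrangement of the bra strings restricted to $B$. By Eq. (S2) and Lemma S2, the following hold outside a negligible set:

* The rearrangement property holds on every $B_1\cup B_i$.
* No two kets, and no two bras, have the same nonconstant restriction to $B_1$.

Suppose that $\nu_a>N^{1/5}$. By permutation invariance, $x^a$ is constant on $B_1$ with weight at most $2\exp(-N^{1/30})$. Outside a negligible set, there is thus a unique opposite leg agreeing with $x^a$ on $B_1$, and it agrees with $x^a$ on every $B_i$. By Step 1, all of $u$ is then negligible, which is absurd. Hence $\nu_a\le N^{1/5}$ for all $a$.

**Step 3: conditions 1–3.** By Lemma S2 and Eq. (S2), two given kets share an excitation in $B_i$ with weight at most $4N^{2/5}/|B_i|+2\beta=O(\beta)$. The same holds for bras. So condition 1 holds outside a negligible set.

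The rearrangement property gives $A_{ii}=0$ at every site. Since $2kN^{1/5}<N$, some site is unexcited, and there this equality is condition 3. At the remaining sites, it then gives condition 2. ∎

## S4. Proof of Proposition 2

**Step 1: comparison with independent twirls.** Let $F_B$ twirl each of the $k$ copies by an independent Haar-random charge-conserving unitary on $B$. We claim that

$$\mathrm{id}\preccurlyeq4^{k|B|}F_B,\qquad P_B\preccurlyeq2^kk!\,F_B\quad\text{if }|B|\ge2k. \tag{S3}$$

The Choi quadratic form of $F_B$ is $\sum_{\mathbf n}\|X_{\mathbf n}\|^2/Z_{\mathbf n}$, where $X_{\mathbf n}$ is the diagonal block of $X$ with charges $\mathbf n$ and dimension $Z_{\mathbf n}$. The form of the identity map is $|\operatorname{tr}X|^2$. The first claim is therefore Cauchy–Schwarz, with $\sum_{\mathbf n}Z_{\mathbf n}^2\le4^{k|B|}$.

For the second, we may take $X$ block diagonal. Schur orthogonality bounds the form of $P_B$ by $\sum_\pi(m_\pi/d_\pi)\|X_\pi\|^2$. Here $X_\pi$ is the compression to the isotypic component of an irreducible representation of dimension $d_\pi$ and multiplicity $m_\pi$. Such a representation has one Young diagram for each charge $n$. With $D_n=\binom{|B|}n$, the hook-content formula gives

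$$\frac{m_\pi}{d_\pi}=\frac{k!}{\prod_n\prod_{\square\in\pi_n}(D_n+\operatorname{content}\square)}.$$

Each factor is at least $D_n/2$, because either $D_n\ge2k$, or $D_n=1$ and the diagram is a row. This proves Eq. (S3).

In particular, $\|y\|^2\le4^{kN}\|F_Vy\|^2\le4^{kN}\|Py\|^2$, which is the first assertion of the proposition.

**Step 2: decomposition along the tree.** Put $m=\lfloor r/h\rfloor\ge k$. The projectors $P_B$ of the tree commute. Let $Q_S$ be the joint spectral projector on which $P_B=0$ exactly for $B\in S$. It vanishes unless $S$ is closed under taking ancestors. At most $4^m$ such sets have $|S|\le m$.

Let $Q_>=\sum_{|S|>m}Q_S$. If $|S|>m$, at least $m/2$ of its blocks lie at depths with $2^i\ge m/4$. Lemma S4 therefore gives

$$\frac{m^2}8\,\mathbb EQ_>\le\mathbb E\sum_i2^i\sum_{B\in\mathcal T_i}(1-P_B)\le\frac{Ck\Lambda'\log N}\lambda H. \tag{S4}$$

For $|S|\le m$, splitting every non-leaf block of $S$ produces a partition $\mathcal P_S$ with at most $m+1$ parts. Each part is a leaf or satisfies $Q_S\le P_B$.

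**Step 3: atypical charge profiles.** Call a string $x$ *bad* if, for some $|S|\le m$, its block charges on $\mathcal P_S$ are shared by less than a fraction $N^{-4m}$ of the strings of weight $|x|$. At each weight, the bad fraction is at most $4^m(N+1)^mN^{-4m}\le N^{-2m}$. Let $T$ be the projector on $\mathcal K$ onto tuples with no bad string.

We use the logarithmic Sobolev inequality for random transpositions [17]. For a probability distribution $p$ on strings of fixed weight, it states that

$$D(p\,\|\,\mathrm{unif})\le CN\log N\ \mathbb E_e\sum_x\big(\sqrt{p(x)}-\sqrt{p(x^e)}\big)^2,$$

where $x^e$ is $x$ with a uniformly random pair $e$ swapped. Data processing gives $2m\log N\cdot p(\mathrm{bad})\le D(p\,\|\,\mathrm{unif})+\log2$.

Apply these inequalities, weight by weight, to the squared norms $p(x)$ of the components of $y$ in which a given ket equals $x$. The sum over $x$ is at most $\|y-\mathrm{SWAP}_ey\|^2\le4\|(1-P_e)y\|^2$. Summing over the kets gives

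$$\|(1-T)y\|^2\le\frac{CkN}m\langle y,H_{\rm all}y\rangle+\frac k{m\log N}\|y\|^2. \tag{S5}$$

**Step 4: the typical part.** Let $z=TyT\ge0$. For $|S|\le m$, Eq. (S3) gives

$$\|Q_Sz\|^2\le e^{Ck^2m}\Big\langle z,\prod_{B\in\mathcal P_S}F_B\,z\Big\rangle=e^{Ck^2m}\sum_\omega\frac{\|\operatorname{tr}_{\mathcal K}(E_\omega Ty)\|^2}{\operatorname{tr}E_\omega}.$$

Here $E_\omega$ projects onto a pattern $\omega$ of block charges in the $k$ copies.

If $E_\omega T\ne0$, then $\operatorname{tr}E_\omega\ge N^{-4km}Z_{\mathbf n}$, where $\mathbf n$ lists the total charges. The partial traces are positive operators. For fixed $\mathbf n$, their sum is at most $\operatorname{tr}_{\mathcal K}(E_{\mathbf n}y)$, with $E_{\mathbf n}$ the projector onto those total charges. Hence the last sum is at most $N^{4km}\|F_Vy\|^2\le N^{4km}$. Summing over $S$ and taking $C_0$ large, we obtain

$$\|(1-Q_>)z\|^2\le e^{hm}/100\le\|y\|^2/100.$$

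Since $\|y-z\|\le2\|(1-T)y\|$, it follows that

$$0.9\,\|y\|\le\|Q_>y\|+2\|(1-T)y\|.$$

Square this, average over the tree, and insert Eqs. (S4) and (S5). The last term of Eq. (S5) can be absorbed because $m\ge k$. With Lemma S1, we find

$$c\le\Big(\frac{k\Lambda'\log N}{\lambda m^2}+\frac{kN\Lambda}m\Big)\mathcal E(y).$$

The proposition follows from $m\ge r/(2h)$. ∎

## S5. Proof of Proposition 3

A *diagram* of level $j$ is an operator $X=\Xi_\alpha^\dagger\Omega$, where $J(\alpha)=j$ and $\Omega$ is the normalized indicator of a site-permutation orbit of regular configurations. Then

$$\langle y,\Gamma_jy\rangle=\sum_X\|\operatorname{tr}_{\mathcal K}(X^\dagger y)\|^2.$$

**Step 1: summing over orderings of the copies.** For each multiset $\mu$ of $k$ charges, fix one ordering, with space $\mathcal K_\mu$ of dimension $Z_\mu$. Put $g_\mu=\prod_{0<n<N}\mu_n!$, where $\mu_n$ is the multiplicity of $n$.

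Let $\mathcal I_\mu$ be the set of distinct maps $\mathcal K\to\mathcal K_\mu$ that select an ordering of $\mu$ and rearrange the copies. There are $g_\mu$ maps for each ordering. Let $b_\mu$ be the norm of the part of $Py$ with multiset $\mu$, so that $\sum_\mu b_\mu^2=1$.

Write $y=YY^\dagger$, and let $Y_s$ be the components of $Y$ along an orthonormal basis of $R$. Regarding matrices as vectors, define

$$G_\mu=\sum_{\sigma\in\mathcal I_\mu}\sum_s|\sigma Y_s\rangle\langle\sigma Y_s|.$$

For $X:\mathcal K_{\mu'}\to\mathcal K_\mu$, acting by left multiplication, expanding both sides gives

$$\sum_{\sigma\in\mathcal I_\mu,\,\tau\in\mathcal I_{\mu'}}\|\operatorname{tr}_{\mathcal K}(\tau^\dagger X^\dagger\sigma y)\|^2=\operatorname{tr}(G_\mu XG_{\mu'}X^\dagger)\le\|X\|_\infty^2\|G_\mu\|\|G_{\mu'}\|.$$

Take first $\mu'=\mu$ and $X=1$ in the equality. The operators $\sigma^\dagger\tau/\sqrt{Z_\mu}$ run $g_\mu$ times through the Haar-invariant complete pairings with multiset $\mu$. Lemma 2 thus gives $\|G_\mu\|^2\le2g_\mu Z_\mu b_\mu^2$.

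Every diagram with multisets $\mu,\mu'$ arises $g_\mu g_{\mu'}$ times as $\sigma^\dagger X\tau$, with $X$ a diagram between the fixed orderings. Summing over those $X$ only,

$$\langle y,\Gamma_jy\rangle\le2\sum_{\mu,\mu',X}\|X\|_\infty^2\sqrt{\frac{Z_\mu Z_{\mu'}}{g_\mu g_{\mu'}}}\;b_\mu b_{\mu'}. \tag{S6}$$

**Step 2: the norm of a diagram.** Let $\Omega$ have $p$ active kets, $q$ active bras and $w$ excited sites. Its nonzero rows are all the placements of the ket excitations on distinct sites. Since $w\le4K$, they make up at least a fraction $1-w^2/N\ge1/2$ of its rows. The same holds for columns.

Each nonzero row has the same number $\mathsf r_X$ of nonzero entries, and each nonzero column has the same number $\mathsf c_X$. A zero–one matrix with this property has operator norm $\sqrt{\mathsf r_X\mathsf c_X}$. Normalizing, and including the paired legs, we get

$$\|X\|_\infty^2\sqrt{Z_\mu Z_{\mu'}}\le2\sqrt{\mathsf r_X\mathsf c_X}.$$

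Insert this in Eq. (S6), together with

$$2\sqrt{\frac{\mathsf r_X\mathsf c_X}{g_\mu g_{\mu'}}}\,b_\mu b_{\mu'}\le k^{(q-p)/2}\frac{\mathsf r_X}{g_{\mu'}}b_\mu^2+k^{(p-q)/2}\frac{\mathsf c_X}{g_\mu}b_{\mu'}^2.$$

Taking adjoints of diagrams exchanges the two terms. Hence

$$\langle y,\Gamma_jy\rangle\le4\max_\mu\sum_{\mu',X}k^{(q-p)/2}\frac{\mathsf r_X}{g_{\mu'}}.$$

**Step 3: counting.** Fix $\mu,p,q$, and put $\ell=p+q$ and $w=j+\ell/3$. There are at most $k^p/p!$ choices of the unpaired active kets. For each choice, fix one placement of their excitations on distinct sites.

A diagram, together with a nonzero entry of $\Omega$ in this row, is determined by two pieces of data:

* a partition of the $w$ sites into $q$ nonempty sets, each consisting only of particles or only of holes;
* a charge-preserving assignment of these sets and of the paired kets to the active bras.

There are at most $q^w/q!$ partitions. By condition 3, each determines $\mu'$, and there are then $g_{\mu'}$ assignments. Therefore

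$$\langle y,\Gamma_jy\rangle\le4\sum_\ell k^{\ell/2}\sum_{p+q=\ell}\frac{q^w}{p!\,q!}\le4\sum_\ell(2e)^\ell k^{\ell/2}\ell^{\,w-\ell},$$

where $3\le\ell\le\min\{3j,2k\}$ by Lemma 3.

If $w\le\ell$, then $k^{\ell/2}\ell^{w-\ell}\le k^{3j/2}$. If $w>\ell$, it is at most $(2k)^{w-\ell/2}\le(2k)^j$. The sum is thus at most $(Ck^{3/2})^j$. ∎

## References

[1] F. G. S. L. Brandão, A. W. Harrow, and M. Horodecki, Commun. Math. Phys. **346**, 397 (2016).

[2] T. Schuster, J. Haferkamp, and H.-Y. Huang, *Random unitaries in extremely low depth*, arXiv:2407.07754.

[3] T. Baer and J. Haah, *Random unitary circuits with constant spectral gap*, arXiv:2607.20919.

[4] Z. Dong and X. Fan, *Spectral gaps and slow modes of Pauli rotations and random quantum circuits*, arXiv:2609.40164.

[5] Z. Li, *Unstructured random circuits form unitary designs quickly*, arXiv:2612.28380.

[6] Y. Mitsuhashi, R. Suzuki, T. Soejima, and N. Yoshioka, arXiv:2408.13472; H. Liu, A. Hulse, and I. Marvian, arXiv:2408.14463; Z. Li, H. Zheng, and Z.-W. Liu, arXiv:2411.04893.

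[7] S. N. Hearth, M. O. Flynn, A. Chandran, and C. R. Laumann, *Unitary k-designs from random number-conserving quantum circuits*, arXiv:2306.01035.

[8] T. Yada, *Optimal scaling of unitary design formation in U(1)-symmetric random circuits: A bottleneck slower than charge transport*, arXiv:2609.39458.

[9] Schuster, Suzuki, McGinley, Mitsuhashi, Vardhan, and Preskill (2026), as described in the note added to Ref. [8].

[10] L. Gao, M. Junge, N. LaRacuente, and H. Li, arXiv:2209.11684; D. Belkin, J. Allen, and B. K. Clark, arXiv:2510.23726.

[11] T. Schuster, F. Ma, A. Lombardi, F. Brandão, and H.-Y. Huang, *Strong random unitaries and fast scrambling*, arXiv:2509.26310.

[12] P. Diaconis and L. Saloff-Coste, J. Theoret. Probab. **9**, 459 (1996); M. J. Kastoryano and K. Temme, arXiv:1508.02522.

[13] A. Anshu, I. Arad, and T. Vidick, Phys. Rev. B **93**, 205142 (2016).

[14] P. Diaconis and L. Saloff-Coste, Ann. Probab. **21**, 2131 (1993).

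[15] P. Diaconis and M. Shahshahani, Z. Wahrsch. Verw. Gebiete **57**, 159 (1981).

[16] H. Araki and S. Yamagami, Commun. Math. Phys. **81**, 89 (1981).

[17] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996); T.-Y. Lee and H.-T. Yau, Ann. Probab. **26**, 1855 (1998).
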